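\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Abelian torsors]{Splitting torsors under reductive groups
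by abelian torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E72, 20G15, 14M17, 14K15}
\keywords{Reductive group, torsor, homogeneous space, abelian variety,
Galois cohomology, splitting field}

\begin{abstract}
We show that every torsor under a connected reductive group $G$ over a
field $K$ becomes trivial over the function field of a torsor under an
abelian variety. More generally, every homogeneous space of $G$ with
connected reductive stabilizers acquires a point over such a field.
If $K$ contains an algebraically closed field, one can take the abelian
variety to be of dimension at most $2 \rank G$, and at most $\rank G$
if $G$ is quasi-split. In characteristic zero we prove a lower bound
which shows that linear growth in the rank is unavoidable. These results
answer the question of Ofek, Reichstein and Scavia on splitting by
abelian torsors, once the dimension is allowed to depend on $G$. They
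extend a theorem of Ho and Lieblich, which concerns the case $G = \PGL_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field. An \emph{abelian torsor} over $K$ is a torsor under
an abelian variety defined over $K$. We say that an abelian torsor $Y$
\emph{splits} a $K$-variety $X$ if $X$ has a point over the function
field $K(Y)$. When $X$ is a torsor under an algebraic group, this means
that $X$ becomes trivial over $K(Y)$. Reductive groups are always assumed
to be connected. The rank of such a group is the dimension of its maximal
tori; the rank of a finite abelian group is its minimal number of
generators.

Clark and Saltman asked whether every Brauer class, or equivalently every
$\PGL_n$-torsor, is split by a curve of genus one. This is so for
$n \le 5$, see~\cite{dJH}, but Reichstein and Scavia~\cite{RS} showed
that it fails in general. Abelian torsors of higher dimension do suffice.

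\begin{thm} \label{thm.HL} {\rm (Ho--Lieblich \cite{HL})}
Every $\PGL_n$-torsor over a field is split by an abelian torsor.
\end{thm}

A different proof was given by Antieau and Auel~\cite{AA}.
Ofek, Reichstein and Scavia \cite[Question 1.7]{ORS} asked whether a
torsor under an arbitrary smooth connected affine group $G$ is split by
an abelian torsor of a given dimension $g$. They showed that the answer is
negative if $G$ has a finite abelian subgroup which is far enough from
being toral, compared to $g^2$. This leaves two problems: whether a
splitting abelian torsor exists at all, and if it does, how its dimension
grows with $G$.

We settle the first problem and find the order of growth in the second.
Recall that a field $k$ is called \emph{large} if it is existentially
closed in $k((q))$. Algebraically closed, real closed and $p$-adic fields
are large; see~\cite{Pop}. Let $K_s$ be a separable closure of $K$. By a
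\emph{homogeneous space} of $G$ with stabilizer $H \subset G_{K_s}$ we
mean a $G$-variety $X$ over $K$ such that $X_{K_s} \simeq G_{K_s}/H$.
Torsors correspond to $H = 1$.

\begin{thm} \label{thm.main}
Let $G$ be a reductive group over a field $K$ and $X$ be a homogeneous
space of $G$ with reductive stabilizer $H$. Then

\smallskip
(a) $X$ is split by an abelian torsor whose dimension is bounded in terms
of $\rank G$ alone.

\smallskip
(b) If $K$ contains a large field, then $X$ is split by an abelian torsor
of dimension $\le 2 \rank G - \rank H$. If, in addition, $G$ is
quasi-split, then dimension $\rank G - \rank H$ suffices.

\smallskip
(c) There is a smooth projective geometrically connected curve $C/K$
whose Albanese torsor $\Pic^1_C$ splits $X$.
\end{thm}

Over a perfect field it follows that torsors under all smooth connected
affine groups are split by abelian torsors (Corollary~\ref{cor.perfect}).
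Over imperfect fields this can fail (Example~\ref{ex.wound}).

Now let $G$ be a reductive group over an algebraically closed field $k$.
Denote by $g(G)$ the least integer $g$ such that every $G$-torsor over
every field $K/k$ is split by an abelian torsor of dimension $\le g$.
Theorem~\ref{thm.main}(b) shows that $g(G)$ exists and that
\begin{equation} \label{e.upper}
g(G) \le \rank G \, .
\end{equation}
For instance, every $E_8$-torsor is split by an abelian torsor of
dimension $8$. Our second result goes in the opposite direction.

\begin{thm} \label{thm.lower}
Let $G$ be a reductive group over an algebraically closed field $k$ of
characteristic zero and $\Delta$ be a finite abelian subgroup of $G$.
Then $G$ has a maximal torus $T$ such that
\[ \rank \, \Delta/(\Delta \cap T) \le 2 \, g(G) \, . \]
\end{thm}

In characteristic zero this replaces the quadratic bound of
\cite[Theorem 1.8]{ORS} by a linear one. The new bound is attained:
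we will see that $g(\SO_{2n+1}) = \lceil n/2 \rceil$. In particular,
\eqref{e.upper} cannot be improved by more than a factor of $2$
uniformly in $G$. We do not determine $g(G)$ for every $G$, and we do
not know whether a linear bound holds in Theorem~\ref{thm.main}(a).

The proof of Theorem~\ref{thm.main} has two steps. In
Section~\ref{sect.tori} we show that $X$ receives a $K$-morphism from a
torsor under a torus of dimension $\le 2 \rank G$. For torsors under
quasi-split groups this goes back to Steinberg \cite[Theorem 11.1]{St}.
In general, the torus we use is not a subgroup of $G$. We then split
torsors under tori in two ways. The first construction, in
Section~\ref{sect.isogenies}, gives the bounds on the dimension. It kills
a class in $H^2$ by means of the connecting map of an isogeny, a device
used for Brauer classes in~\cite{AA}. The second, in
Section~\ref{sect.albanese}, carries the symmetric power argument
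of~\cite{HL} over to tori. Theorem~\ref{thm.lower} is proved in
Section~\ref{sect.laurent}. There we follow the strategy of~\cite{RS}
and~\cite{ORS}; the new ingredient is Lemma~\ref{lem.affine}.

We keep the following notation throughout.
\[ \begin{array}{lcl}
 K_s        & & \text{a separable closure of $K$} \\
 G^{\ad}    & & \text{the adjoint group of $G$} \\
 T[N]       & & \text{the kernel of multiplication by $N$ on $T$} \\
 H^i(K, \, \ast \,) & & \text{fppf cohomology} \\
 F_n        & & \text{the field $k((t_1)) \dots ((t_n))$}
\end{array} \]

\section{Twisted tori in homogeneous spaces}
\label{sect.tori}

We will call a $K$-variety a \emph{twisted torus} if it can be given the
structure of a torsor under some $K$-torus.

\begin{lem} \label{lem.extension}
Let $Q_1$ be a twisted torus and $Q \to Q_1$ be a torsor under a
$K$-torus. Then $Q$ is a twisted torus.
\end{lem}

\begin{proof}
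Over $K_s$ both tori split and $Q_1$ has trivial Picard group. Hence
$Q_{K_s} \simeq \bbG_m^d$ as a variety, where $d = \dim Q$. The units of
a Laurent polynomial ring are the nonzero scalar multiples of monomials,
so the automorphism group of this variety is
$(K_s^{\times})^d \rtimes \GL_d(\bbZ)$. Thus $Q$ is the twist of
$\bbG_m^d$ by a Galois cocycle with values in this group. The image of
the cocycle in $\GL_d(\bbZ)$ defines a $K$-torus $T$, and the translation
action of $\bbG_m^d$ on itself descends to a simply transitive action of
$T$ on $Q$.
\end{proof}

We will need the following theorem of Gille \cite[Th\'eor\`eme 1.1]{G}
and Raghunathan~\cite{R}, which rests on Steinberg's work~\cite{St} on
rational conjugacy classes.

\begin{thm} \label{thm.types}
Let $G_0$ be a quasi-split semisimple group over $K$, $T_0$ be a maximal
$K$-torus, $N_0$ be its normalizer and $W = N_0/T_0$. Then every
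$W$-torsor over $K$ is isomorphic to the fiber of
$G_0/T_0 \to G_0/N_0$ over some $K$-point.
\end{thm}

\begin{cor} \label{cor.types}
Let $Z_0$ be a homogeneous space of $G_0$ whose stabilizer is a maximal
torus. Then $Z_0(K) \ne \emptyset$.
\end{cor}

\begin{proof}
The $G_0$-variety $Z_0$ is a $K$-form of $G_0/T_0$, whose group of
equivariant automorphisms is $W$. So $Z_0$ is the twist of $G_0/T_0$ by a
$W$-torsor $P$, and a $K$-point of $Z_0$ is the same thing as a
$W$-equivariant morphism $P \to G_0/T_0$. Such a morphism exists by
Theorem~\ref{thm.types}.
\end{proof}

\begin{prop} \label{prop.toric}
Let $G$ be a reductive group over $K$ and $X$ be a homogeneous space of
$G$ with reductive stabilizer $H$. Then there is a $K$-morphism
$Q \to X$, where $Q$ is a twisted torus of dimension
\[ \rank G^{\ad} + \rank G - \rank H \, . \]
If $G$ is quasi-split, there is such a morphism with
$\dim Q = \rank G - \rank H$.
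\end{prop}

\begin{proof}
We first reduce to the case where $H$ is a torus. The stabilizers of the
points of $X$ form a reductive group scheme over $X$. Let $X_1 \to X$ be
its scheme of Killing couples \cite[XXII, 5.8.3]{SGA3}. A geometric point
of $X_1$ consists of a point $x$ of $X$, a Borel subgroup of the
stabilizer of $x$, and a maximal torus of this Borel subgroup. The group
$H$ permutes its Killing couples transitively, and the stabilizer of one
of them is a maximal torus $S$ of $H$. Thus $X_1$ is a homogeneous space
of $G$ with stabilizer $S$. Since $\dim S = \rank H$, we may replace $X$
by $X_1$ and $H$ by $S$.

Next we enlarge the stabilizer. By Galois descent, the equivariant
automorphisms of $X$ form a smooth affine $K$-group $\Aut_G(X)$, which
becomes $N_G(S)/S$ over $K_s$. Its identity component is a form of the
reductive group $C_G(S)/S$. Choose a maximal $K$-torus $T'$ in it. Over
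$K_s$ we have $T' = T/S$, where $T$ is a maximal torus of $C_G(S)$, and
hence of $G$. Therefore
\[ \dim T' = \rank G - \rank H \, , \]
and the quotient map $X \to Z := X/T'$ becomes $G/S \to G/T$ over $K_s$.
In particular, $X \to Z$ is a $T'$-torsor, and $Z$ is a homogeneous space
of $G^{\ad}$ whose stabilizer is a maximal torus.

If $G$ is quasi-split, then $Z$ has a $K$-point by
Corollary~\ref{cor.types}, and we take $Q$ to be the fiber of $X \to Z$
over this point.

In general, let $G_0$ be the quasi-split inner form of $G^{\ad}$. There
is a $(G^{\ad}, G_0)$-bitorsor $I$ over $K$. We claim that for every
homogeneous space $Z'$ of $G^{\ad}$ whose stabilizer is a maximal torus,
\begin{equation} \label{e.bitorsor}
\text{there exists a $G^{\ad}$-equivariant $K$-morphism $I \to Z'$.}
\end{equation}
Indeed, the equivariant morphisms $I \to Z'$ are parametrized by the
twist of $Z'$ by $I$. The group $G_0$ acts on this twist through its
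action on $I$. Trivializing $I$ over $K_s$, we see that the twist is a
homogeneous space of $G_0$ whose stabilizer is a maximal torus. So
\eqref{e.bitorsor} follows from Corollary~\ref{cor.types}.

We use~\eqref{e.bitorsor} twice. Take first $Z' = G^{\ad}/T_1$, where
$T_1$ is a maximal $K$-torus of $G^{\ad}$. The fiber of
$I \to G^{\ad}/T_1$ over the base point is a $T_1$-torsor
$Q_1 \subset I$. Now take $Z' = Z$, and restrict $I \to Z$ to $Q_1$.
The fiber product
\[ Q = Q_1 \times_Z X \]
maps to $X$ and is a $T'$-torsor over $Q_1$. By
Lemma~\ref{lem.extension} it is a twisted torus, of dimension
$\dim T_1 + \dim T'$.
\end{proof}

\section{Isogenies}
\label{sect.isogenies}

Let $T$ be a $K$-torus, split by a Galois extension of degree $N$. By
Hilbert's Theorem 90 and the restriction-corestriction formula,
\begin{equation} \label{e.killed}
N \cdot H^1(F, T) = 0 \quad \text{for every field extension $F/K$.}
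\end{equation}
To split a $T$-torsor it is thus enough to make its class divisible by
$N$. The next proposition does this by means of an abelian torsor.

\begin{prop} \label{prop.isogeny}
Let $T$ and $N$ be as above, $d = \dim T$, and $Q$ be a $T$-torsor over
$K$. Let $A/K$ be an abelian variety containing $\mu_{N^2}$ as a
$K$-subgroup scheme. Then there is an abelian torsor $Y$ of dimension
$d \cdot \dim A$ such that, for every field extension $F/K$,
\[ Y(F) \ne \emptyset \quad \Longrightarrow \quad
Q(F) \ne \emptyset \, . \]
In particular, $Y$ splits $Q$.
\end{prop}

\begin{proof}
The torus $T$ is the twist of $\bbG_m^d$ by a homomorphism
$\Gal(K_s/K) \to \GL_d(\bbZ)$ with finite image. The group
$\GL_d(\bbZ)$ also acts on $A^d$; let $B$ be the abelian variety obtained
by twisting $A^d$ by the same homomorphism. The inclusion
$\mu_{N^2}^d \subset A^d$ is $\GL_d(\bbZ)$-equivariant, so it gives an
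inclusion $T[N^2] \subset B$. Set $B' = B/T[N]$. We obtain a commutative
diagram of group schemes with exact rows
\[ \begin{CD}
0 @>>> T[N] @>>> T[N^2] @>{N}>> T[N] @>>> 0 \\
@. @| @VVV @VV{j}V @. \\
0 @>>> T[N] @>>> B @>>> B' @>>> 0 \, .
\end{CD} \]
By~\eqref{e.killed} and the Kummer sequence, the class $[Q]$ is the image
of some $\eta \in H^1(K, T[N])$. Let $Y$ be the $B'$-torsor with class
$j_*(\eta)$.

Suppose that $Y(F) \ne \emptyset$, i.e., $j_*(\eta_F) = 0$. Comparing the
connecting maps of the two rows, we see that $\eta_F$ has trivial image
in $H^2(F, T[N])$. Hence $\eta_F$ lifts to a class
$\eta' \in H^1(F, T[N^2])$. If $\xi'$ is the image of $\eta'$ in
$H^1(F, T)$, then $[Q]_F = N \xi'$, and this is zero
by~\eqref{e.killed}.
\end{proof}

It remains to find $A$.

\begin{lem} \label{lem.mu}
Let $n \ge 1$ be an integer.

\smallskip
(a) There is an abelian variety over $K$ of dimension $\le n^2$
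containing $\mu_n$.

\smallskip
(b) If $K$ contains a large field, there is an elliptic curve over $K$
containing $\mu_n$.
\end{lem}

\begin{proof}
(a) We may assume that $K$ is a prime field; in particular, it is
perfect. Choose an elliptic curve $E/K$, ordinary if $\Char(K) > 0$.
Over $K_s$ there are at most $n^2$ homomorphisms $\mu_n \to E$, and at
least one of them is an embedding. This embedding is therefore defined
over an extension $K_1/K$ of degree $\le n^2$. Taking Weil restrictions,
we obtain
$\mu_n \subset R_{K_1/K}(\mu_n) \subset R_{K_1/K}(E_{K_1})$.

\smallskip
(b) We may assume that $K$ itself is large. The Tate curve over $K((q))$
contains $\mu_n$; see \cite[8.8]{KM}. This elliptic curve and the
embedding of $\mu_n$ are defined over a finitely generated
$K$-subalgebra $R$ of $K((q))$. Since $K$ is existentially closed in
$K((q))$, there is a $K$-homomorphism $R \to K$, and we specialize along
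it.
\end{proof}

\section{Albanese torsors}
\label{sect.albanese}

The following lemma is the analogue for tori of the main step
in~\cite{HL}.

\begin{lem} \label{lem.albanese}
Let $C/K$ be a smooth projective geometrically connected curve of odd
genus $g \ge 3$ and $Q$ be a twisted torus. If $Q(K(C)) \ne \emptyset$,
then $\Pic^1_C$ splits $Q$.
\end{lem}

\begin{proof}
Let $Q$ be a torsor under $T$, and let $N$ be as in~\eqref{e.killed}.
Choose an integer $n > 2g - 2$ with $n \equiv 1 \pmod{N(2g-2)}$.
The contracted product of $n$ copies of $Q$ is a $T$-torsor with class
$n[Q] = [Q]$. We thus have a morphism $Q^n \to Q$ which is invariant
under permutations of the factors. By assumption, some dense open subset
$C_0 \subset C$ maps to $Q$. Hence there is a morphism
\[ \Sym^n C_0 \to Q \, . \]

Set $F = K(\Pic^n_C)$. The generic fiber $P$ of
$\Sym^n C \to \Pic^n_C$ is a Severi--Brauer variety over $F$ of dimension
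$n - g$, so its index divides $n - g + 1$. A point of $C$ over an
extension $K'/K$ gives a Poincar\'e bundle over $K'$, so $P$ splits over
$F \otimes_K K'$. Applying this to the closed points in a canonical
divisor, we see that the index of $P$ also divides $2g - 2$. Since $g$ is
odd,
\[ \gcd(n - g + 1, \, 2g - 2) = \gcd(g - 2, \, 2g - 2) = 1 \, . \]
Thus $P$ is a projective space over the infinite field $F$, and its dense
open subset $P \cap \Sym^n C_0$ has an $F$-point. This shows that
$Q(F) \ne \emptyset$. Finally, tensoring with a power of the canonical
bundle identifies $\Pic^n_C$ with $\Pic^1_C$.
\end{proof}

\begin{lem} \label{lem.curve}
If $K$ is infinite, then for every twisted torus $Q$ there is a curve $C$
satisfying the assumptions of Lemma~\ref{lem.albanese}.
\end{lem}

\begin{proof}
Replacing $Q$ by $Q \times \bbG_m^2$, we may assume that
$d = \dim Q \ge 2$. Every torus has a smooth projective equivariant
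compactification~\cite{CHS}. Twisting it by $Q$, we obtain a smooth
projective geometrically integral variety $V$ containing $Q$ as an open
subset. Let $D$ be a very ample divisor on $V$ such that $K_V + D$ is
ample. By Bertini's theorem, $d - 1$ general members of $|4D|$ cut out a
smooth geometrically connected curve $C$ which meets $Q$. Its genus $g$
is given by
\[ 2g - 2 = \bigl(K_V + 4(d-1)D\bigr) \cdot (4D)^{d-1} \, . \]
This is a positive multiple of $4$, so $g$ is odd and $g \ge 3$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof}

Let $Q \to X$ be as in Proposition~\ref{prop.toric}. Every abelian torsor
which splits $Q$ also splits $X$. The variety $Q$ is a torsor under a
torus $T$ of dimension $d \le 2 \rank G - \rank H$, and we may take
$d = \rank G - \rank H$ if $G$ is quasi-split. Let $N$ be the degree of
the minimal splitting field of $T$.

\smallskip
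(a) A finite subgroup of $\GL_d(\bbZ)$ injects into $\GL_d(\bbF_3)$, so
$N \le 3^{d^2}$. By Lemma~\ref{lem.mu}(a) with $n = N^2$ and
Proposition~\ref{prop.isogeny}, $Q$ is split by an abelian torsor of
dimension $\le d N^4 \le d \cdot 3^{4d^2}$.

\smallskip
(b) By Lemma~\ref{lem.mu}(b) we can apply
Proposition~\ref{prop.isogeny} with $\dim A = 1$. The resulting abelian
torsor has dimension $d$.

\smallskip
(c) If $K$ is infinite, combine Lemmas~\ref{lem.albanese}
and~\ref{lem.curve}. If $K$ is finite, then $Q(K) \ne \emptyset$ by
Lang's theorem, and any curve will do.
\qed

\begin{cor} \label{cor.perfect}
Let $G$ be a smooth connected affine group over a perfect field $K$.
Then every $G$-torsor $X$ is split by an abelian torsor.
\end{cor}

\begin{proof}
Since $K$ is perfect, the unipotent radical $U$ of $G$ is defined and
split over $K$. By Theorem~\ref{thm.main}, the $G/U$-torsor $X/U$ has a
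$K(Y)$-point for some abelian torsor $Y$. The fiber of $X \to X/U$ over
this point is a torsor under a split unipotent group, so it is trivial.
\end{proof}

\section{Abelian torsors over iterated Laurent series}
\label{sect.laurent}

In this section $k$ is algebraically closed of characteristic zero.
The absolute Galois group of $F_n = k((t_1)) \dots ((t_n))$ is
$\widehat{\bbZ}^n$, and every finite extension of $F_n$ is $k$-isomorphic
to $F_n$; see \cite[Lemma 5.1 and Corollary 5.4]{GR}. We will deduce
Theorem~\ref{thm.lower} from the following statement.

\begin{prop} \label{prop.laurent}
Let $Y$ be an abelian torsor of dimension $g$ over $F_n$. Then $Y$ has a
point over a finite Galois extension $L/F_n$ with
$\rank \Gal(L/F_n) \le 2g$.
\end{prop}

The proof requires two lemmas. The first is a standard consequence of
semistable reduction.

\begin{lem} \label{lem.monodromy}
Let $B$ be an abelian variety over $F_n$ and $l$ be a prime. Then every
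element of the absolute Galois group of $F_n$ acts on the rational Tate
module $V_l(B)$ with eigenvalues which are roots of unity.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. It is enough to
prove the assertion after a finite extension of $F_n$. We may therefore
assume that $B$ has semistable reduction at the $t_n$-adic valuation
\cite[IX, 3.6]{SGA7}. The residue field $\kappa$ is then a finite
extension of $F_{n-1}$, hence is $k$-isomorphic to $F_{n-1}$.
By \cite[IX, \S\S 2--3]{SGA7}, $V_l(B)$ has a Galois stable filtration
whose successive quotients are
\[ V_l(S) \, , \quad V_l(B_0) \, , \quad V_l(S')^{\vee}(1) \, , \]
where $S$ and $S'$ are tori and $B_0$ is an abelian variety over
$\kappa$. Since $k$ contains all roots of unity, the Galois group acts on
the first and the last quotient through a finite group. The induction
hypothesis applies to the middle one.
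\end{proof}

\begin{lem} \label{lem.affine}
Let $\Gamma$ be an abelian profinite group acting continuously on a free
$\bbZ_l$-module $\Lambda$ of rank $d$. Assume that the eigenvalues of all
elements of $\Gamma$ on $V = \Lambda \otimes \bbQ_l$ are roots of unity.
Let $D$ be a torsor under $M = V/\Lambda$ with a compatible continuous
action of $\Gamma$. Then there is a point $x \in D$ with stabilizer
$\Gamma_x$ such that $\Gamma/\Gamma_x$ is a finite $l$-group of rank
$\le d$.
\end{lem}

\begin{proof}
We use induction on $d$; there is nothing to prove if $d = 0$.

Suppose first that $V$ has a subrepresentation $V'$ of dimension $d'$,
with $0 < d' < d$. Let $M'$ be its image in $M$. The induction hypothesis
gives a point of $D/M'$ whose stabilizer $\Gamma'$ is such that
$\Gamma/\Gamma'$ is an $l$-group of rank $\le d - d'$. The fiber of $D$
over this point is an $M'$-torsor with an action of $\Gamma'$. By the
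induction hypothesis again, it contains a point $x$ such that
$\Gamma'/\Gamma_x$ is an $l$-group of rank $\le d'$. This point has the
required property.

Now suppose that $V$ is irreducible. Since $\Gamma$ is abelian, its image
generates a subfield of $\operatorname{End}(V)$, of finite degree over
$\bbQ_l$. The image consists of roots of unity in this field, so it is
finite and cyclic. Let $\gamma \in \Gamma$ map to a generator, with
$\gamma = 1$ if the image is trivial. Then $D^{\gamma} \ne \emptyset$.
Indeed, if the image is non-trivial, then $\gamma - 1$ is invertible on
$V$, and hence surjective on $M$.

The set $D^{\gamma}$ is $\Gamma$-stable, because $\Gamma$ is abelian, and
it is a torsor under $M^{\gamma} = M^{\Gamma}$. So $\Gamma$ acts on
$D^{\gamma}$ by translations, through a continuous homomorphism
$\Gamma \to M \simeq (\bbQ_l/\bbZ_l)^d$. The image of this homomorphism
is a finite $l$-group of rank $\le d$, and we can take for $x$ any point
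of $D^{\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.laurent}]
Let $Y$ be a torsor under $B$, and let $\Gamma$ be the absolute Galois
group of $F_n$. The class of $Y$ has finite order $m$, so it comes from
$H^1(F_n, B[m])$. Hence the set of geometric points of $Y$ contains a
$\Gamma$-stable subset $D$ which is a torsor under
$\prod_{l \mid m} B[l^{\infty}]$. As a $\Gamma$-set, $D$ is a product of
torsors $D_l$ under the groups $B[l^{\infty}]$.

By Lemmas~\ref{lem.monodromy} and~\ref{lem.affine}, each $D_l$ has a
point $x_l$ such that $\Gamma/\Gamma_{x_l}$ is an $l$-group of rank
$\le 2g$. Set $x = (x_l) \in D$. Then
$\Gamma/\Gamma_x = \prod_{l \mid m} \Gamma/\Gamma_{x_l}$ has rank
$\le 2g$, and we take $L$ to be the fixed field of $\Gamma_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Choose $n \ge \rank \Delta$ and a Galois field extension of $F_n$ with
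group $\Delta$. Let $X$ be the $G$-torsor over $F_n$ induced from it.
We will use the following result \cite[Theorem 1.2(2)]{ORS}: if $X$ is
trivial over a finite Galois extension $L/F_n$, then $G$ has a maximal
torus $T$ such that $\Delta/(\Delta \cap T)$ is isomorphic to a quotient
of $\Gal(L/F_n)$.

By definition, $X$ is split by an abelian torsor $Y$ of dimension
$\le g(G)$. Let $L$ be as in Proposition~\ref{prop.laurent}, and let
$\mathcal{B}$ be a Borel subgroup of $G$. The projective variety
$X/\mathcal{B}$ receives a rational map from the smooth variety $Y$, and
$Y(L) \ne \emptyset$. By the Lang--Nishimura lemma, $X/\mathcal{B}$ has
an $L$-point. Since $H^1(L, \mathcal{B}) = 1$, the torsor $X$ is trivial
over $L$. For the torus $T$ given by the result just quoted, we conclude
that
\[ \rank \, \Delta/(\Delta \cap T) \le \rank \Gal(L/F_n)
\le 2 \, g(G) \, . \qedhere \]
\end{proof}

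\section{Examples}
\label{sect.examples}

The first example below shows that Theorem~\ref{thm.lower} is sharp, and
the second applies Theorem~\ref{thm.main} to flag varieties. The third
shows that Corollary~\ref{cor.perfect} does not extend to imperfect
fields.

\begin{example} \label{ex.SO}
If $\Char(k) = 0$, then $g(\SO_{2n+1}) = \lceil n/2 \rceil$.
\end{example}

\begin{proof}
The diagonal matrices in $\SO_{2n+1}$ form a subgroup
$\Delta \simeq (\bbZ/2\bbZ)^{2n}$. A maximal torus has dimension $n$, so
it meets $\Delta$ in a subgroup of rank $\le n$.
Theorem~\ref{thm.lower} gives $2 \, g(\SO_{2n+1}) \ge n$.

Conversely, let $q$ be a quadratic form of dimension $2n + 1$ over a
field $K/k$. In the Witt ring of $K$ we have
\[ \langle a, b, c \rangle =
\langle a, b, c, abc \rangle + \langle -abc \rangle \, , \]
and $\langle a, b, c, abc \rangle$ is hyperbolic over every field over
which the conic $ax^2 + by^2 + cz^2 = 0$ has a point. Using this identity
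$n$ times, we find $n$ conics such that $q$ has Witt index $n$ over any
field over which all of them have points. By Bertini's theorem, a product
of two conics contains a smooth anticanonical curve, which has genus one.
Grouping our conics in pairs, and using one of them twice if $n$ is odd,
we see that the $\SO_{2n+1}$-torsor associated to $q$ is split by a
product of $\lceil n/2 \rceil$ curves of genus one.
\end{proof}

\begin{example} \label{ex.flag}
Suppose $K$ contains a large field and $G$ is a reductive $K$-group. Then
$G$ becomes quasi-split over the function field of an abelian torsor of
dimension $\le \rank G^{\ad}$. In particular, a Brauer class of index $n$
is split by an abelian torsor of dimension $\le n - 1$.
\end{example}

\begin{proof}
Apply Theorem~\ref{thm.main}(b) to the variety of Killing couples of
$G^{\ad}$. This is a homogeneous space whose stabilizer is a maximal
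torus.
\end{proof}

\begin{example} \label{ex.wound}
Let $K = \bbF_p(s, t)$ and $q = p^2$. The equation $y^q = x + s x^q$
defines a smooth connected subgroup $U \subset \bbG_a^2$. The $U$-torsor
\[ X \colon \quad y^q = x + s x^q + t^{-1} \]
is not split by any abelian torsor.
\end{example}

\begin{proof}
We first check that $X(K) = \emptyset$. Let $v$ be the $t$-adic
valuation, let $(x, y) \in X(K)$, and set $m = \min(v(x), v(y))$. The
equation forces $m < 0$. Since $s$ is not a $q$th power in the residue
field, $v(y^q - s x^q) = qm$. But $v(x + t^{-1}) \ge m > qm$, a
contradiction.

Let $\overline{X}$ be the closure of $X$ in the projective plane. In the
chart $x = 1$ it is given by $y^q - s = z^{q-1} + t^{-1} z^q$. There is
a single point $\infty$ with $z = 0$, and its maximal ideal is generated
by $z$. So $\overline{X}$ is a regular curve. It is not smooth at
$\infty$, because $q \ge 4$ and hence both partial derivatives vanish
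there.

Suppose that $f \colon Y \dashrightarrow X$ is a rational map from an
abelian torsor. Since $K$ is algebraically closed in $K(Y)$ and
$X(K) = \emptyset$, the map $f$ is dominant. It extends to a morphism
$Y_0 \to \overline{X}$, where $Y \setminus Y_0$ has codimension $\ge 2$.
This morphism is flat, as $\overline{X}$ is a regular curve. Smoothness
descends along flat morphisms of finite type, so $\infty$ is not in the
image. Thus $x$ and $y$ pull back to regular functions on $Y_0$, and
hence on $Y$. These functions are constant, which contradicts the
dominance of $f$.
\end{proof}

\begin{remark}
The connectedness of $G$ is also needed: since $K$ is algebraically
closed in $K(Y)$, a non-trivial torsor under a finite \'etale group is
never split by an abelian torsor $Y$. We do not know whether the
stabilizer $H$ in Theorem~\ref{thm.main}(c) can be allowed to be
disconnected.
\end{remark}

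\begin{thebibliography}{SGA7}

\bibitem[AA]{AA} B. Antieau and A. Auel,
\emph{Explicit descent on elliptic curves and splitting Brauer classes},
arXiv:2106.04291.

\bibitem[CHS]{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari and
A. N. Skorobogatov, \emph{Compactification \'equivariante d'un tore
(d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. \textbf{23} (2005),
161--170.

\bibitem[dJH]{dJH} A. J. de Jong and W. Ho,
\emph{Genus one curves and Brauer--Severi varieties},
Math. Res. Lett. \textbf{19} (2012), 1357--1359.

\bibitem[G]{G} P. Gille,
\emph{Type des tores maximaux des groupes semi-simples},
J. Ramanujan Math. Soc. \textbf{19} (2004), 213--230.

\bibitem[GR]{GR} P. Gille and Z. Reichstein,
\emph{A lower bound on the essential dimension of a connected linear
group}, Comment. Math. Helv. \textbf{84} (2009), 189--212.

\bibitem[HL]{HL} W. Ho and M. Lieblich,
\emph{Splitting Brauer classes using the universal Albanese},
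Enseign. Math. \textbf{67} (2021), 209--224.

\bibitem[KM]{KM} N. M. Katz and B. Mazur,
\emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Studies 108, Princeton University Press, 1985.

\bibitem[ORS]{ORS} D. Ofek, Z. Reichstein and F. Scavia,
\emph{Finite abelian subgroups of algebraic groups}, arXiv:2608.01595.

\bibitem[P]{Pop} F. Pop, \emph{Embedding problems over large fields},
Ann. of Math. \textbf{144} (1996), 1--34.

\bibitem[R]{R} M. S. Raghunathan, \emph{Tori in quasi-split groups},
J. Ramanujan Math. Soc. \textbf{19} (2004), 281--287.

\bibitem[RS]{RS} Z. Reichstein and F. Scavia,
\emph{Brauer classes not split by genus one curves}, preprint.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck,
\emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153,
Springer, 1970.

\bibitem[SGA7]{SGA7} A. Grothendieck,
\emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I},
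Lecture Notes in Math. 288, Springer, 1972.

\bibitem[St]{St} R. Steinberg,
\emph{Regular elements of semisimple algebraic groups},
Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
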